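\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vfi}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\sh}{\sigma_{i/2}}
\newcommand{\Nfi}{\mathcal{N}_{\varphi}}
\newcommand{\cst}{C$^*$}
\newcommand{\im}{\operatorname{Im}}
\newenvironment{demo}{\par\noindent\textbf{Proof :}\ }{\hfill\rule{2mm}{2mm}\par\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf The two definitions of a KMS-weight}

\bigskip

{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\subsection*{Abstract}
Kustermans proved that an invariant, densely defined, lower semi-continuous weight $\vfi$ on a
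\cst-algebra satisfies the KMS-condition of Combes if and only if
$\vfi(a^*a)=\vfi(\sh(a)\sh(a)^*)$ on the whole domain of $\sh$. We give a short proof in the same
generality. It uses lower semi-continuity directly and needs no approximation of $\vfi$ by bounded
functionals, no GNS-construction and no modular theory.

\section*{Introduction}

KMS-weights on \cst-algebras go back to Combes \cite{Comb2}. Let $\vfi$ be a densely defined lower
semi-continuous weight on a \cst-algebra $A$, invariant under a norm continuous one-parameter group
$\si$, and put $\Nfi=\{\,a\in A\mid\vfi(a^*a)<\infty\,\}$. Combes' requirement is the following.

\begin{itemize}
\item[(C)] Each pair $x,y\in\Nfi\cap\Nfi^*$ admits a bounded continuous function $f$ on the strip
$0\le\im z\le1$, analytic in the interior, with
$$f(t)=\vfi(\si_t(x)\,y)\quad\text{and}\quad f(t+i)=\vfi(y\,\si_t(x))\qquad(t\in\R).$$
\end{itemize}

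For work on quantum groups (see \cite{KV}), another condition is taken as the definition.

\begin{itemize}
\item[(K)] The equality $\vfi(a^*a)=\vfi(\sh(a)\,\sh(a)^*)$ holds in $[0,\infty]$ for all
$a\in D(\sh)$.
\end{itemize}

The equivalence of (C) and (K) is theorem 6.36 of Kustermans' paper \cite{Kus}. There, (C) is
deduced from (K) by constructing a left Hilbert algebra and applying modular theory. The converse
takes place in the GNS-space and has three stages.
\begin{enumerate}
\item Combes' theorem \cite{Comb1} that $\vfi$ is a supremum of bounded positive functionals is used
to show that the GNS-map is closed and that $\si$ induces a strongly continuous unitary group
(results 2.3 and 2.16 of \cite{Kus}).
\item Analytic continuation is carried across the unbounded GNS-map and the unbounded functional
$\vfi$ (section 4 and proposition 2.14). This yields the equality in (K) on a core.
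\item The equality is extended from the core by successive Cauchy sequence arguments (lemmas 5.4
and 5.5, proposition 5.6).
\end{enumerate}

The simplest earlier proof we know of is Thomsen's \cite[theorem 2.3.1]{Tho}. He reaches (C) from
(K) without modular theory, by way of identities for analytic elements. For the converse he keeps
Kustermans' proof, as he explains in \cite[2.4.10]{Tho}.

Two observations let us do without the three stages. First, $\Nfi\cap\Nfi^*$ is a Banach space in
its graph norm, and the parallelogram law shows at once that $\si$ is strongly continuous on it.
On this space $\vfi(xy)$ is a \emph{bounded} bilinear form. If we take analytic continuations in
the graph norm, they never have to cross an unbounded map, and the usual argument for states
applies. Secondly, $a\mapsto\sh(a)^*$ is an involution, so (K) follows from just one of its two
inequalities. That inequality passes to limits by lower semi-continuity alone.

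The individual tools are old, and our contribution is the shorter route. Smearing with Gaussians
and the argument of proposition \ref{strip} come from the theory of KMS-states
\cite[propositions 2.5.22 and 5.3.7]{BR}, and using them for weights in place of modular theory is
Thomsen's idea. The link between completeness and lower semi-continuity is classical for quadratic
forms \cite{Sim}, and our use of the parallelogram law is the familiar Radon--Riesz argument. The
involution and the approximation of $a$ by products $e_ka$ both occur in \cite{Kus} (corollary 5.7
and lemma 5.13). We reprove everything that we take from these sources.

Section 1 recalls smearing. The two observations are the subject of sections 2 and 3, and the
theorem is obtained in section 4.

\medskip

We close the introduction with our conventions. For $z\in\C$, let $S(z)$ be the closed horizontal
strip bounded by $\R$ and $\R+z$. A \emph{strip function} on $S(z)$ is a continuous function with
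values in a Banach space which is analytic in the interior. Two facts from complex analysis are
needed.
\begin{itemize}
\item \emph{Uniqueness.} Strip functions on $S(z)$ that agree on $\R$ are equal (Schwarz reflection
and the identity theorem).
\item \emph{Maximum principle.} For a bounded scalar strip function $f$ on $S(i)$, the supremum of
$|f|$ over $S(i)$ equals its supremum over the two boundary lines \cite[theorem 12.8]{Rud}.
\end{itemize}

A weight is an additive, positively homogeneous map $\vfi:A^+\to[0,\infty]$. We take for granted
only its algebraic properties \cite[section 5.1]{Ped}: the set $\Nfi$ is a left ideal, $\vfi$
defines a linear functional on the span of $\Nfi^*\Nfi$, and $\vfi(y^*x)$ is a semi-inner product
on $\Nfi$. The weight is densely defined when $\Nfi$ is dense in $A$. A norm continuous
one-parameter group on $A$ is a group $(\si_t)_{t\in\R}$ of $^*$-automorphisms whose orbits
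$t\mapsto\si_t(a)$ are norm continuous.

\section{One-parameter groups}

The standard facts in this section will be applied in two different Banach spaces. So let $E$ be
any Banach space and $\si$ a strongly continuous one-parameter group of linear isometries of $E$.

An element $x$ lies in $D(\si_z)$ if $t\mapsto\si_t(x)$ extends to a strip function $S(z)\to E$.
The extension is written $w\mapsto\si_w(x)$. We call $x$ \emph{analytic in $E$} if there is an
entire extension $\C\to E$.

Let $x\in D(\si_z)$. Uniqueness gives
\begin{equation}\label{shift}
\si_{w+t}(x)=\si_t(\si_w(x))\qquad(w\in S(z),\ t\in\R).
\end{equation}
If a bounded operator $T$ on $E$ commutes with all $\si_t$, then $w\mapsto T\si_w(x)$ extends the
orbit of $Tx$. Hence
\begin{equation}\label{commute}
Tx\in D(\si_z)\quad\text{and}\quad\si_z(Tx)=T\si_z(x).
\end{equation}

\begin{lemma}\label{smear}
For $n\ge1$ and $x\in E$, put
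$$R_nx=\frac{n}{\sqrt\pi}\int e^{-n^2t^2}\,\si_t(x)\,dt .$$
Then $R_n$ is a contraction commuting with all $\si_t$, and $R_nx\to x$ as $n\to\infty$. Moreover,
$R_nx$ is analytic in $E$ and $\|\si_z(R_nx)\|\le e^{n^2(\im z)^2}\|x\|$ for all $z\in\C$.
\end{lemma}
\begin{demo}
The kernel is positive with integral 1, so $R_n$ is a contraction, and it clearly commutes with
$\si_t$. Substituting $t=s/n$ and using dominated convergence gives $R_nx\to x$. The function
$$z\mapsto\frac{n}{\sqrt\pi}\int e^{-n^2(t-z)^2}\,\si_t(x)\,dt$$
is entire, by differentiation under the integral, and equals $\si_z(R_nx)$ for real $z$. The bound
follows from $|e^{-n^2(t-z)^2}|=e^{n^2(\im z)^2}e^{-n^2(t-\operatorname{Re}z)^2}$.
\end{demo}

\section{The Banach space of an invariant weight}

From here on, $\vfi$ is a densely defined lower semi-continuous weight on a \cst-algebra $A$, and
$\si$ is a norm continuous one-parameter group on $A$ with $\vfi\,\si_t=\vfi$ for all $t$. This
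section sets up the space on which $\vfi$ can be handled like a state.

For $a\in A$, put $p(a)=\vfi(a^*a)^{1/2}\in[0,\infty]$. Then $p\,\si_t=p$, and
$p(ea)\le\|e\|\,p(a)$ for $e\in A$ and $a\in\Nfi$. Since $a\mapsto a^*a$ is continuous, $p$ is
lower semi-continuous on $A$.

\begin{definition}
Let $B$ be the space $\Nfi\cap\Nfi^*$ with the norm $\|x\|_B=\|x\|+p(x)+p(x^*)$.
\end{definition}

The adjoint operation and the maps $\si_t$ are isometries of $B$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{bounded}
|\vfi(xy)|\le p(x^*)\,p(y)\le\|x\|_B\,\|y\|_B\qquad(x,y\in B).
\end{equation}

\begin{proposition}\label{banach}
The space $B$ is complete and $\si$ is strongly continuous on $B$.
\end{proposition}
\begin{demo}
A Cauchy sequence $(x_k)$ in $B$ has a limit $x$ in $A$. Lower semi-continuity gives
$p(x-x_k)\le\liminf_l p(x_l-x_k)$, and the right side tends to $0$ as $k\to\infty$. The same holds
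for the adjoints. So $x\in B$ and $\|x-x_k\|_B\to0$.

For $x\in B$, the parallelogram law and invariance give
$$p(\si_t(x)-x)^2=4\,p(x)^2-p(\si_t(x)+x)^2 .$$
As $t\to0$ we have $\si_t(x)+x\to2x$ in $A$, so $\liminf p(\si_t(x)+x)^2\ge4\,p(x)^2$. Therefore
$p(\si_t(x)-x)\to0$. Applying this to $x^*$ as well, we get $\|\si_t(x)-x\|_B\to0$.
\end{demo}

\begin{notation}
We write $B_0$ for the linear subspace of elements of $B$ that are analytic in $B$.
\end{notation}

Section 1 now applies to both $A$ and $B$. The inclusion $B\to A$ is continuous, so $R_nx$ for
$x\in B$, and $\si_z(x)$ for $x\in B_0$, mean the same in either space. Since $p$ is an invariant
continuous seminorm on $B$, we can estimate under the integral sign and obtain
\begin{equation}\label{average}
R_nx\in B_0\quad\text{and}\quad p(R_nx)\le p(x)\qquad(x\in B).
\end{equation}

\section{Reduction to analytic elements}

For $a\in D(\sh)\subseteq A$, put $a^\flat=\sh(a)^*$. Condition (K) says that $p(a^\flat)=p(a)$ for
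all such $a$. We show in this section that it is enough to test this on $B_0$.

\begin{lemma}\label{invol}
If $a\in D(\sh)$, then $a^\flat\in D(\sh)$ and $a^{\flat\flat}=a$.
\end{lemma}
\begin{demo}
The map $z\mapsto\si_{\bar z+i/2}(a)^*$ is a strip function on $S(i/2)$. By (\ref{shift}), its value
at $t\in\R$ is $\si_t(a^\flat)$. Its value at $i/2$ is $a^*$.
\end{demo}

\begin{proposition}\label{extend}
Condition {\rm(K)} holds if and only if $p(x^\flat)=p(x)$ for all $x\in B_0$.
\end{proposition}
\begin{demo}
Necessity is clear, since $B_0\subseteq D(\sh)$. For sufficiency we only need to prove
$$p(a^\flat)\le p(a)\qquad(a\in D(\sh)),$$
because by lemma \ref{invol} the same inequality for $a^\flat$ is the reverse one for $a$.

We may assume that $p(a)<\infty$. Since $A$ has an approximate unit and $\Nfi^*$ is a dense
subspace, there are $e_k\in\Nfi^*$ with $\|e_k\|\le1$ and $e_ka\to a$ in $A$. Both $e_ka$ and
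$a^*e_k^*$ lie in the left ideal $\Nfi$, so $e_ka\in B$. By the hypothesis and (\ref{average}),
$$p\bigl((R_n(e_ka))^\flat\bigr)=p(R_n(e_ka))\le p(e_ka)\le p(a).$$
The operator $\sh R_n$ is bounded on $A$ by lemma \ref{smear}, and $\sh(R_na)=R_n\sh(a)$ by
(\ref{commute}). Hence, in the norm of $A$,
$$\lim_{n\to\infty}\,\lim_{k\to\infty}\,(R_n(e_ka))^\flat=\lim_{n\to\infty}\,(R_n\sh(a))^*=a^\flat .$$
As $\{\,b\in A\mid p(b)\le p(a)\,\}$ is closed, it contains $a^\flat$.
\end{demo}

\section{The equivalence of the two definitions}

It remains to reduce (C) to the same test. Thanks to (\ref{bounded}), this is done as for states.

\begin{proposition}\label{strip}
Condition {\rm(C)} holds if and only if $p(x^\flat)=p(x)$ for all $x\in B_0$.
\end{proposition}
\begin{demo}
For $x,y\in B_0$, the function $z\mapsto\vfi(\si_{i+z}(x)\,\si_{\bar z}(y)^*)$ is entire by
(\ref{bounded}). It is constant on $\R$ by (\ref{shift}) and invariance, and so it is constant.
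Comparing $z=0$ with $z=-i/2$ gives
$$\vfi(\si_i(x)\,y^*)=\vfi(\sh(x)\,\sh(y)^*).$$
In particular $\vfi(\si_i(x)\,x^*)=p(x^\flat)^2$. By polarization, the equality $p(x^\flat)=p(x)$
on $B_0$ is therefore equivalent to
\begin{equation}\label{twist}
\vfi(\si_i(x)\,y^*)=\vfi(y^*x)\qquad(x,y\in B_0).
\end{equation}

Assume (C) and let $x,y\in B_0$. By uniqueness, the function belonging to the pair $x,y^*$ is
$f(z)=\vfi(\si_z(x)\,y^*)$. Evaluating at $i$ gives (\ref{twist}).

Conversely, assume (\ref{twist}) and let $x,y\in B$. Put $x_n=R_nx$, $y_n=R_ny$ and
$$f_n(z)=\vfi(\si_z(x_n)\,y_n^*).$$
By (\ref{bounded}) and lemma \ref{smear} applied in $B$, each $f_n$ is entire and is bounded on
$S(i)$. For $t\in\R$ we have $\si_t(x_n)=R_n\si_t(x)\in B_0$, and
$\si_{t+i}(x_n)=\si_i(\si_t(x_n))$ by (\ref{shift}) and (\ref{commute}). So (\ref{twist}) gives the
boundary values
$$f_n(t)=\vfi(\si_t(x_n)\,y_n^*),\qquad f_n(t+i)=\vfi(y_n^*\,\si_t(x_n)).$$
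Now $x_n\to x$ and $y_n^*\to y^*$ in $B$, and each $\si_t$ is isometric. By (\ref{bounded}), these
boundary values converge uniformly in $t$ to $\vfi(\si_t(x)\,y^*)$ and $\vfi(y^*\si_t(x))$. The
maximum principle, applied to $f_n-f_m$, shows that $(f_n)$ converges uniformly on $S(i)$. The limit
is the bounded strip function that (C) requires for the pair $x,y^*$. Since $B^*=\{y^*\mid y\in B\}$
equals $B$, this covers all pairs.
\end{demo}

Propositions \ref{extend} and \ref{strip} together prove Kustermans' theorem.

\begin{theorem}\label{main}
Let $\si$ be a norm continuous one-parameter group on a \cst-algebra $A$, and let $\vfi$ be a
densely defined lower semi-continuous weight on $A$. The following are equivalent.
\begin{enumerate}
\item The weight $\vfi$ is invariant under $\si$, and $\vfi(a^*a)=\vfi(\sh(a)\,\sh(a)^*)$ in
$[0,\infty]$ for all $a\in D(\sh)$.
\item The weight $\vfi$ is invariant under $\si$, and each pair $x,y\in\Nfi\cap\Nfi^*$ admits a
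bounded continuous function $f:S(i)\to\C$, analytic in the interior, with
$f(t)=\vfi(\si_t(x)\,y)$ and $f(t+i)=\vfi(y\,\si_t(x))$ for all $t\in\R$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Kustermans adds that in the implication $2\Rightarrow1$, lower semi-continuity may be replaced by
closedness of the GNS-map $\Lambda:\Nfi\to H$. Theorem \ref{main} contains this variant, because
closedness implies lower semi-continuity by a known argument (compare \cite{Sim},
\cite[lemma 3.7]{Kus} and \cite[lemma 6.8]{BL}). Indeed, let $a_k\to a$ in $A^+$ with
$\vfi(a_k)\le c<\infty$. Then $a_k^{1/2}\to a^{1/2}$ and $\|\Lambda(a_k^{1/2})\|^2\le c$. A
subsequence of $(\Lambda(a_k^{1/2}))$ converges weakly to some $v$ with $\|v\|^2\le c$. The graph of
$\Lambda$ is a closed subspace of $A\oplus H$, hence weakly closed, so it contains $(a^{1/2},v)$.
Thus $\vfi(a)=\|v\|^2\le c$.
\end{remark}

\end{document}
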